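\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{MT}[equation]{Main Theorem}

\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation. #1.}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QZt}{\Q/\Z(2)}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mmu}[1]{\boldsymbol{\mu}_{#1}}
\newcommand{\mud}[1]{\boldsymbol{\mu}_{#1}^{\otimes 2}}
\newcommand{\sep}{{\mathrm{sep}}}
\newcommand{\ks}{k_\sep}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\ach}{\check{\alpha}}
\newcommand{\och}{\check{\omega}}
\newcommand{\ot}{\otimes}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
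\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{The Rost invariant on the center, via Borel pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkurjev--Parimala--Tignol and Garibaldi--Qu\'eguiner-Mathieu expressed the Rost invariant of a torsor induced from the center of a simple simply connected group as a cup product with the Tits class. We give a short proof of their theorem. It handles all types at once, without a reduction to type $A$, and it also yields, up to a universal sign, the characteristic-free formula of Garibaldi and Merkurjev.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely simple simply connected group over a field $k$. By a theorem of Rost, the normalized invariants
\[
H^1(\star,G)\to H^3(\star,\QZt)
\]
form a cyclic group with a distinguished generator $r_G$, the \emph{Rost invariant} \cite{M03}. Its value on an arbitrary torsor is hard to compute, but its values on torsors coming from the center $Z$ of $G$ are known: the composition
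\begin{equation}\label{hom}
H^1(\star,Z)\longrightarrow H^1(\star,G)\xrightarrow{\ r_G\ } H^3(\star,\QZt)
\end{equation}
is either zero or a cup product with the Tits class $t_G\in H^2(k,Z)$. Up to an invertible multiple, this was shown by Merkurjev, Parimala and Tignol \cite{MPT} for classical groups and by Garibaldi and Qu\'eguiner-Mathieu \cite{GQ} for the others. Gille and Qu\'eguiner-Mathieu \cite{GiQ} determined the multiple, and Garibaldi and Merkurjev \cite{GM} found a formula valid for every type and in every characteristic.

The proofs in \cite{MPT}, \cite{GQ} and \cite{GM} share a plan. One shows that \eqref{hom} is a homomorphism and deduces, from a classification of the invariants of quasi-trivial tori, that it is the cup product with some class. That class must then be identified. In \cite{MPT} this is done with models of the classical groups. In \cite{GQ} and \cite{GM} one makes $G$ isotropic over a function field and places $Z$ inside a subgroup of type $A$; type $A$ itself has to be settled by other means.

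The aim of this note is to give a proof that needs none of these steps. By its construction, $r_G$ comes from a characteristic class that restricts to a quadratic form $q$ on a split maximal torus. The center lies in a quasi-trivial maximal torus $T$ of the quasi-split inner form of $G$. This torus need not embed in $G$ over $k$, but it does embed over the variety $Y$ of Borel pairs of $G$. Geometrically $Y$ is $G/T$, and pushing a $T$-torsor $E$ along the embedding amounts to adding to it the torsor $\eta\colon G\to G/T$. \emph{When $E$ comes from $Z$, the cross term of $q(E+\eta)$ is the cup product with the Tits class.} One lemma on cellular varieties, applied twice, lets us descend this computation to $k$ and then remove $Y$. The classification of root systems enters only at the end, to compare the resulting cup product with the one in \cite{GQ}.

Several ingredients come from earlier work. The uniform statement (Th.~\ref{formula}) and the cup products of \ref{cups} are those of \cite{GM}. The lemma on cellular varieties adapts Kahn's use of relative weight two cohomology \cite{Kahn}; see also \cite{BM} for classifying spaces of tori. Polarizing a degree 4 class to obtain a pairing that involves the center is familiar from the theory of central extensions, see \cite{De}, \cite{BD}, and the ``canonical quadratic structure'' of \cite{SZ}. What we add is the computation over $Y$ in \S\S\ref{family.sec}--\ref{center.sec}. No theorem of \cite{MPT}, \cite{GQ}, \cite{GiQ} or \cite{GM} is used.

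\section{Statement of results}\label{results.sec}

We keep the notation $k$, $G$, $Z$, and write $\ell$ for the rank of $G$ and $n$ for the exponent of $Z$. A subscript ``sep'' denotes extension of scalars to a separable closure $\ks$. Cohomology with coefficients in $Z$ is flat cohomology. Simple roots $\alpha_j$, fundamental weights $\omega_j$ and fundamental coweights $\och_j$ are numbered as in \cite{Bou}. We write $\Inv^3(H^1(\star,Z))$ for the group of those invariants $H^1(\star,Z)\to H^3(\star,\QZt)$ that are homomorphisms over every extension of $k$.

Suppose for the moment that $n$ is invertible in $k$. The cup product of \cite{GQ} is attached to the following pairing $Z(\ks)\times Z(\ks)\to\mud{n}$. Outside type $D_\ell$ with $\ell$ even, $Z_\sep$ is identified with $\mmu{n}$ and the pairing is $(x,y)\mapsto x\ot y$. In type $D_\ell$ with $\ell$ even, it is
\begin{equation}\label{D.cup}
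(x,y)\mapsto
\begin{cases}
\omega_{\ell-1}(x)\ot\omega_\ell(y)+\omega_\ell(x)\ot\omega_{\ell-1}(y)&\text{for $\ell\equiv0\bmod 4$,}\\
\omega_{\ell-1}(x)\ot\omega_{\ell-1}(y)+\omega_\ell(x)\ot\omega_\ell(y)&\text{for $\ell\equiv2\bmod 4$.}
\end{cases}
\end{equation}
The result to be reproved is the main theorem of \cite{GQ}, including the cases quoted there from \cite{MPT}.

\begin{MT}\label{main}
Assume that $n$ is invertible in $k$, and use the pairing just described. In types $A$, $C_\ell$ with $\ell$ odd, $D$, $E_6$ and $E_7$, the subgroup of $\Inv^3(H^1(\star,Z))$ generated by \eqref{hom} equals the one generated by the cup product with $t_G$. In all other types, \eqref{hom} vanishes.
\end{MT}

\para{The quasi-split form and the Tits class}\label{qs}
Let $G^q$ be the quasi-split inner form of $G$, so that $G$ is the twist of $G^q$ by a right torsor $P$ under the adjoint group of $G^q$. Points of $P$ are isomorphisms $G^q\to G$. They all induce the same isomorphism of centers, and we use it to regard $Z$ as the center of $G^q$ as well. The Tits class $t_G$ is the image of $P$ under the connecting map $H^1(k,G^q/Z)\to H^2(k,Z)$, cf.~\cite[\S31]{KMRT}.

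Fix a maximal $k$-torus $T$ in a Borel $k$-subgroup of $G^q$, and put $\Tbar=T/Z$. The Galois group permutes the fundamental weights, so $T=R_{L/k}(\Gm)$ for an \'etale algebra $L$ of degree $\ell$. In particular, $H^1(K,T)=0$ for every field $K\supseteq k$. The cocharacter lattices $T_*\subseteq\Tbar_*$ are the coroot and coweight lattices, and we set $C=\Tbar_*/T_*$.

\para{A pairing on the center}\label{pairing}
Let $q$ be the Weyl-invariant quadratic form on $T_*$ with value 1 on short coroots; it is Galois-invariant. Extend its polar form $b(v,v')=q(v+v')-q(v)-q(v')$ to $T_*\ot\Q$. Invariance under the reflection in a root $\alpha$ gives
\begin{equation}\label{b.eq}
b(\ach,v)=q(\ach)\,\langle\alpha,v\rangle .
\end{equation}
Hence $b$ induces Galois-invariant pairings
\begin{equation}\label{two.pairings}
T_*\times\Tbar_*\to\Z\qquad\text{and}\qquad C\times C\to\Q/\Z .
\end{equation}
In any characteristic, the second one defines a cup product on the cohomology of $Z$, which we denote by a dot; see \ref{cups}. If $n$ is invertible, then $v\ot\zeta\mapsto(nv)(\zeta)$ identifies $C\ot\mmu{n}(\ks)$ with $Z(\ks)$, and the dot is the ordinary cup product for the pairing
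\begin{equation}\label{b.cup}
(v\ot\zeta,\ v'\ot\zeta')\mapsto n\,b(v,v')\,(\zeta\ot\zeta')\ \in\mud{n}.
\end{equation}

\begin{thm}[cf.~\cite{GM}]\label{formula}
Let $k$ be any field. For every extension $K/k$, the composition \eqref{hom} sends $x\in H^1(K,Z)$ to $\varepsilon\,x\cdot t_G$. Here $\varepsilon=\pm1$ is independent of $k$, $G$, $K$ and $x$.
\end{thm}

The sign $\varepsilon$ reflects the conventions chosen for shifts and connecting maps. It plays no role in the Main Theorem, and we do not track it. Theorem \ref{formula} is proved in \S\ref{center.sec}, and the Main Theorem is read off from it in \S\S\ref{cyclic.sec}--\ref{D.sec}.

\begin{eg}
Let $G=SL_1(A)$ for a central simple algebra $A$ of degree $n$. Then $b(\och_1,\och_1)=1-1/n$, so \eqref{hom} is $(a)\mapsto\pm(a)\cup[A]$. This case is an input in \cite{GQ} and \cite{GM}; here it is a consequence.
\end{eg}

\section{The Rost invariant and cup products}

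We state in \ref{Z2} and \ref{rost} the results that we quote. They concern the definition of the Rost invariant and of the group in which it takes values.

\para{Weight two cohomology}\label{Z2}
Let $\Z(1)=\Gm[-1]$, and let $\Z(2)$ be Lichtenbaum's complex of \'etale sheaves \cite{Li87}, \cite{Li90}. There is a product $\Z(1)\ot^L\Z(1)\to\Z(2)$, which is commutative on $H^2(S,\Z(1))=\Pic S$. For a Galois module $M$, put $M(j)=M\ot^L\Z(j)$. If $n$ is invertible, then $(\Z/n\Z)(j)=\mmu{n}^{\ot j}$, compatibly with the product. We abbreviate
\[
\HH^j(S)=H^j_{\text{\'et}}(S,\Z(2))
\]
and write $\beta\colon H^3(S,\QZt)\to\HH^4(S)$ for the connecting map of $0\to\Z\to\Q\to\Q/\Z\to0$. For the spectrum of a field, $\beta$ is bijective.

For a smooth integral variety $S$ over any field $F$, we have $\HH^j(S)=0$ for $j\le0$, and there are natural isomorphisms \cite[Th.~1.1]{Kahn}
\begin{equation}\label{low}
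\HH^1(S)=K_3(F(S))_{\mathrm{ind}},\quad
\HH^2(S)=H^0_{\mathrm{Zar}}(S,\cK_2),\quad
\HH^3(S)=H^1_{\mathrm{Zar}}(S,\cK_2).
\end{equation}
The group $K_3(F)_{\mathrm{ind}}$ is unchanged by purely transcendental extensions of $F$. The groups $H^j_{\mathrm{Zar}}(S,\cK_2)$ are computed by the Gersten complex and are unchanged when $S$ is multiplied by an affine space \cite{Rost}.

\para{Construction of the Rost invariant}\label{rost}
The reduced part of $H^4_{\text{\'et}}(BG,\Z(2))$ is infinite cyclic. It has a generator $c_G$ whose restriction to a maximal torus of $G_\sep$ is $q$, and the Rost invariant of a torsor is the pull-back of $c_G$. See \cite[App.~B]{EKLV}, or \cite{M16a} and \cite{M16b}. Spelled out, this attaches to the isomorphism class of each $G$-torsor $E$ over a smooth $k$-variety $S$ an element $c_G(E)\in\HH^4(S)$ with the following properties.
\begin{enumerate}
\item[(R1)] It commutes with pull-back in $S$, and it is zero if $E$ is trivial.
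\item[(R2)] If $E_\sep$ is induced from a torsor $F$ over $S_\sep$ under a maximal torus of $G_\sep$, then $c_G(E)_\sep=q(F)$. Here, writing $q=\sum\chi_i\psi_i$ with characters $\chi_i,\psi_i$ of that torus, $q(F)$ means the sum of the products of the classes $\chi_i(F),\psi_i(F)\in\Pic S_\sep$.
\item[(R3)] If $s$ is a point of $S$ with values in a field $K$, then $s^*c_G(E)=\beta(r_G(E_s))$.
\end{enumerate}
We normalize $r_G$ by (R3). Replacing it by another generator of the group of normalized invariants would not change the Main Theorem. If $E$ is a torsor under a subgroup of $G$, then $c_G(E)$ stands for the class of the induced $G$-torsor. All of this applies equally to $G^q$.

\para{Cup products}\label{cups}
We follow \cite[\S2]{GM}. Since $T_*(1)=T[-1]$ and $\Tbar_*(1)=\Tbar[-1]$, tensoring
\begin{equation}\label{lattices}
0\to T_*\to\Tbar_*\to C\to0
\end{equation}
with $\Z(1)$ identifies $C(1)$ with the complex $T\to\Tbar$ placed in degrees 0 and 1. Tori are smooth, so $H^j(S,C(1))$ is the flat cohomology group $H^j(S,Z)$. The pairings \eqref{two.pairings} therefore give products
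\[
H^1(S,T)\times H^1(S,\Tbar)\to\HH^4(S),\qquad
H^1(S,Z)\times H^2(S,Z)\to H^3(S,\QZt),
\]
both written with a dot. Let $\delta\colon H^1(S,\Tbar)\to H^2(S,Z)$ be the connecting map.

\begin{lem}\label{adjoint}
There is a universal sign $\varepsilon$ with the following property. If $z\in H^1(S,Z)$ has image $z'$ in $H^1(S,T)$, and if $\xi\in H^1(S,\Tbar)$, then
\[
z'\cdot\xi=\varepsilon\,\beta(z\cdot\delta\xi).
\]
\end{lem}

\begin{proof}
Up to the signs involved in the identifications above, $z\mapsto z'$ is the connecting map of \eqref{lattices} and $\delta$ is induced by the projection $\Tbar_*\to C$. The form $b$ maps the tensor product of \eqref{lattices} with $\Tbar_*$ to the sequence $0\to\Z\to\Q\to\Q/\Z\to0$. As connecting maps are natural, $z'\cdot\xi$ is $\beta$ of the product of $z$ and $\xi$ for the pairing $C\times\Tbar_*\to\Q/\Z$. That pairing factors through $C\times C$, so this product is $z\cdot\delta\xi$.
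\end{proof}

\section{Two vanishing criteria}

Call a smooth geometrically integral $k$-variety $X$ \emph{cellular} if $X_\sep$ is a finite disjoint union of locally closed affine spaces, the \emph{cells}, such that the closure of each cell is a union of cells. One cell is then open and dense. Consequently the units on $X_\sep$ are constant, and $\Pic X_\sep$ is free on the closures of the cells $D_1,\dots,D_r$ of codimension~1.

\begin{lem}\label{rigid}
Let $X$ be cellular, and let $S$ be a smooth geometrically integral $k$-variety such that the units on $S_\sep$ are constant.
\begin{enumerate}
\item[\textup{(i)}] A class in $\HH^4(S)$ is zero if it vanishes on $X\times S$ and at some $k$-point of~$S$.
\item[\textup{(ii)}] Suppose that the Galois group permutes a basis of $\Pic X_\sep$. Then a class in $\HH^4(X\times S)$ is zero if it vanishes over $\ks$ and on $\{x\}\times S$ for some $x\in X(k)$.
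\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi\colon X\times S\to S$ be the projection. Write $\HH^j(\pi)$ for the relative groups, that is, the cohomology of the cone of $\Z(2)\to R\pi_*\Z(2)$. They fit into an exact sequence, natural in $S$,
\begin{equation}\label{relative}
\HH^3(\pi)\to\HH^4(S)\to\HH^4(X\times S)\to\HH^4(\pi).
\end{equation}
Let $N$ be the $k$-torus with cocharacter lattice $\Pic X_\sep$. We claim that
\begin{equation}\label{claim}
\HH^j(\pi_\sep)=0\quad\text{for $j\le2$},\qquad \HH^3(\pi_\sep)=N(\ks).
\end{equation}

To prove the claim we work over $\ks$. There $\pi$ has a section, so the relative groups are the cokernels of $\pi^*$, and we compute them with \eqref{low}. They vanish for $j\le1$ because $X$ is rational. Let $X^0$ be the open cell. Pull-back from $S$ to $X^0\times S$ is an isomorphism on $\cK_2$-cohomology. So the cokernel of $\pi^*$ on $\cK_2$-cohomology is the cohomology of the part of the Gersten complex of $X\times S$ supported outside $X^0\times S$. This subcomplex is zero in degree 0. Its cohomology in degree 1 consists of the families $(f_i)$ of nonzero rational functions on the varieties $\overline{D}_i\times S$ whose divisors add up to zero. Since $D_i$ does not meet $\overline{D}_j$ for $j\ne i$, each $f_i$ in such a family is a unit on $D_i\times S$, hence a unit on $S$, hence a constant. Conversely, constants have zero divisor. Thus the product in $K$-cohomology maps $\Pic X\ot\ks^\times$ isomorphically onto the cokernel in degree 1. This map is Galois-equivariant, and \eqref{claim} follows.

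By \eqref{claim}, the Hochschild--Serre spectral sequence for the relative groups gives
\[
\HH^3(\pi)=N(k)\qquad\text{and}\qquad
\ker\bigl(\HH^4(\pi)\to\HH^4(\pi_\sep)\bigr)=H^1(k,N).
\]
The first equality shows that $\HH^3(\pi)$ is the same for $S$ as for $\Spec k$. By \eqref{relative}, a class as in (i) is therefore pulled back from $\Spec k$, and evaluation at the given point shows that it is zero.

In (ii), the torus $N$ is quasi-trivial, so $H^1(k,N)=0$. The class therefore maps to zero in $\HH^4(\pi)$, and by \eqref{relative} it is pulled back from $S$. Restriction to $\{x\}\times S$ shows that it is zero.
\end{proof}

\section{A family of maximal tori}\label{family.sec}

\para{The variety of Borel pairs}
With $P$ as in \ref{qs}, put
\[
Y=P/\Tbar ,
\]
and let $\xi\in H^1(Y,\Tbar)$ be the class of $P\to Y$. The variety $Y$ parametrizes the pairs formed by a Borel subgroup of $G$ and a maximal torus in it. Over $\ks$ it becomes $G^q/T$. It is cellular by the Bruhat decomposition: if $B\supset T$ is a Borel subgroup, then each $BwB/T$ is isomorphic to the product of a Schubert cell and the unipotent radical of $B$.

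The pull-back of the torsor $P$ to $Y$ is induced from $\xi$. The connecting maps for $T\to\Tbar$ and $G^q\to G^q/Z$ are compatible, so
\begin{equation}\label{tits}
\delta\xi=t_G\quad\text{in $H^2(Y,Z)$.}
\end{equation}

Conjugation by $\Tbar$ is trivial on $T$. Hence the morphism $P\times T\to G$, $(p,t)\mapsto p(t)$, descends to a homomorphism of group schemes over $Y$,
\[
\phi\colon T\times Y\to G\times Y .
\]
On $Z\times Y$, it is the inclusion of the center.

\para{A torsor under $T$}\label{UV}
Recall that $T=R_{L/k}(\Gm)$, and put
\[
U=R_{L/k}(\mathbb{A}^2\setminus\{0\}),\qquad V=R_{L/k}(\mathbb{P}^1).
\]
Let $E$ denote the $T$-torsor $U\to V$. Fix $u_0\in U(k)$, with image $v_0\in V(k)$. Since $V_\sep=(\mathbb{P}^1)^\ell$, the variety $V$ is cellular and the Galois group permutes a basis of $\Pic V_\sep$. Pulling $E$ back to $V\times Y$ and extending the structure group along $\phi$, we obtain a $G$-torsor $\phi_*E$ over $V\times Y$. From now on, pull-backs along projections are left out of the notation.

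\begin{prop}\label{key}
In $\HH^4(V\times Y)$ we have
\[
c_G(\phi_*E)=c_{G^q}(E)+E\cdot\xi .
\]
\end{prop}

\begin{proof}
All three terms vanish on $\{v_0\}\times Y$, where $E$ is trivial. By Lemma \ref{rigid}(ii) with $X=V$ and $S=Y$, we need only check the equality over $\ks$.

Choose a point of $P(\ks)$. It identifies $G^q$ with $G$ and $Y$ with $G/T$, in such a way that $\phi$ is given over the point $gT$ by $t\mapsto gtg^{-1}$. Let $\eta$ be the $T$-torsor $G\to G/T$; its image in $H^1(Y_\sep,\Tbar)$ is $\xi$.

The torsor $\phi_*E$ is the quotient of $E\times G$ by the relation $[et,h]=[e,\phi(t)h]$. For local sections $e$ of $E$, $g$ of $\eta$ and $t$ of $T$, we get
\[
[et,g]=[e,(gtg^{-1})g]=[e,gt]=[e,g]\,t .
\]
So $(e,g)\mapsto[e,g]$ defines a $T$-equivariant map from the sum $E+\eta$ of the two $T$-torsors to $\phi_*E$. In other words, $\phi_*E$ is induced from $E+\eta$ by the constant inclusion $T\subset G$. By (R2) and the definition of $b$,
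\[
c_G(\phi_*E)=q(E+\eta)=q(E)+E\cdot\xi+q(\eta).
\]
Again by (R2), $q(E)=c_{G^q}(E)$. Finally, the $G$-torsor induced from $\eta$ is trivial (take $E$ trivial in the computation above), so $q(\eta)=0$ by (R1) and (R2).
\end{proof}

\section{Restriction to the center}\label{center.sec}

In this section we prove Theorem \ref{formula}. Put $W=U/Z$, and let $z\in H^1(W,Z)$ be the class of $U\to W$. The variety $W$ is a $\Tbar$-torsor over $V$, so it is smooth and geometrically integral. The units on $W_\sep$ are constant, because this is true on $U_\sep=(\mathbb{A}^2\setminus\{0\})^\ell$.

The pull-back of $E$ to $W$ is induced from $z$. As $\phi$ restricts to the inclusion of the center, the pull-back of $\phi_*E$ to $W\times Y$ is the $G$-torsor induced from $z$. So Proposition \ref{key}, combined with Lemma \ref{adjoint} and \eqref{tits}, gives
\begin{equation}\label{universal}
c_G(z)=c_{G^q}(z)+\varepsilon\,\beta(z\cdot t_G)
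\end{equation}
in $\HH^4(W\times Y)$. Each of the three terms comes from $W$ and vanishes at the image of $u_0$. By Lemma \ref{rigid}(i) with $X=Y$ and $S=W$, equation \eqref{universal} already holds in $\HH^4(W)$.

Now let $x\in H^1(K,Z)$. Since $H^1(K,T)=0$, the torsor $x$ is the fiber of $T\to\Tbar$ over a $K$-point. The part of $U\to W$ lying over $v_0$ is isomorphic to $T\to\Tbar$, so $x=w^*z$ for some $w\in W(K)$. Evaluate \eqref{universal} at $w$. By (R3) and the injectivity of $\beta$ over $K$,
\[
r_G(x)=r_{G^q}(x)+\varepsilon\,x\cdot t_G .
\]
The map $H^1(K,Z)\to H^1(K,G^q)$ factors through $H^1(K,T)=0$, so $r_{G^q}(x)=0$. This proves Theorem \ref{formula}. \qed

\section{Types with cyclic center}\label{cyclic.sec}

Assume from here on that $n$ is invertible in $k$. Theorem \ref{formula} shows that \eqref{hom} belongs to $\Inv^3(H^1(\star,Z))$. To obtain the Main Theorem, we compare \eqref{b.cup} with the pairing of \cite{GQ}. If $\alpha_j$ is long (in the simply laced case every root counts as long), then $b(\ach_i,\och_j)=\delta_{ij}$ by \eqref{b.eq}. Therefore
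\begin{equation}\label{gram}
b(\och_i,\och_j)=\langle\omega_j,\och_i\rangle=\text{the coefficient of $\alpha_i$ in $\omega_j$.}
\end{equation}

In types $E_8$, $F_4$ and $G_2$ we have $Z=1$, and there is nothing to prove. In the other types with $C$ cyclic, the tables of \cite{Bou} provide a generator $\och_j$ of $C$ with $\alpha_j$ long, and \eqref{gram} gives:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\text{type}&A_\ell&B_\ell\ (\ell\ge2)&C_\ell&D_\ell\ (\ell\text{ odd})&E_6&E_7\\ \hline
n&\ell+1&2&2&4&3&2\\
j&1&1&\ell&\ell&1&7\\
b(\och_j,\och_j)&\ell/(\ell+1)&1&\ell/2&\ell/4&4/3&3/2
\end{array}
\]

In type $B_\ell$, and in type $C_\ell$ with $\ell$ even, the last entry is an integer. So \eqref{b.cup} is zero, and \eqref{hom} vanishes.

In the remaining cases the last entry has order $n$ in $\Q/\Z$. Then \eqref{b.cup} and $(x,y)\mapsto x\ot y$ are two perfect pairings on a cyclic group of order $n$, so one is $m$ times the other for some $m$ prime to $n$. The two cup products with $t_G$ are killed by $n$ and differ by the factor $m$, so they generate the same subgroup.

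\section{Type $D_\ell$ with $\ell$ even}\label{D.sec}

Here $n=2$. The comparison of pairings takes place over $\ks$, so outer and trialitarian forms need no separate treatment. Regard $Z(\ks)$ as a vector space over $\Z/2\Z$ with basis $\och_{\ell-1}\ot(-1)$, $\och_\ell\ot(-1)$. By \eqref{gram}, the pairing \eqref{b.cup} has Gram matrix
\[
M=\begin{pmatrix}\ell/2&(\ell-2)/2\\(\ell-2)/2&\ell/2\end{pmatrix}\bmod 2 .
\]
This is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $\ell\equiv0\bmod4$ and the identity for $\ell\equiv2\bmod4$; in both cases $M^2=1$. Also by \eqref{gram}, the pair of characters $(\omega_{\ell-1},\omega_\ell)$ sends a column vector $x$ to $Mx$. The pairing \eqref{D.cup} is therefore
\[
(x,y)\mapsto(Mx)^{\mathsf T}M(My)=x^{\mathsf T}My,
\]
which is \eqref{b.cup}. By Theorem \ref{formula}, the composition \eqref{hom} equals the cup product with $t_G$ for the pairing \eqref{D.cup}. This completes the proof of the Main Theorem. \qed

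\end{document}
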